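# A short entropy proof that interaction helps in sparse estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Canonne, Sun and Tyagi proved that noninteractive estimation of an $s$-sparse mean in $d$ dimensions, to error $\varepsilon$ from $\ell$-bit messages, needs $\Omega\big(sd\log(ed/s)/(\varepsilon^2\ell)\big)$ samples when $s\ge 4\log d$. We give a one-page proof that uses only basic properties of entropy and Fano's inequality, and that works for every $s\ge1$. The same proof gives their block-sparse lower bound, which relied on Baranyai's hypergraph theorem, and the locally private versions of both bounds. An appendix gives short proofs of the companion bounds that turn these results into separations between interactive and noninteractive protocols.

## 1. Introduction

### The model

Logarithms and entropies are in base 2, and $\|\cdot\|$ is the Euclidean norm. Let $P_\mu$ be the product distribution on $\{\pm1\}^d$ with mean $\mu\in[-1,1]^d$. The mean is *$s$-sparse* if it has at most $s$ nonzero entries. It is *$s$-block-sparse* if these entries lie among $s$ consecutive coordinates.

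Each of $n$ users holds an independent sample from $P_\mu$, and everyone sees an independent public seed $U$. User $t$ passes her sample through a randomized channel and sends the discrete output $Y_t$. In a *noninteractive* protocol, her channel depends only on $t$ and $U$. In a (sequentially) *interactive* protocol, it may also depend on $Y_1,\dots,Y_{t-1}$.

A referee computes an estimate $\hat\mu$ from the transcript $T=(U,Y_1,\dots,Y_n)$. The protocol is *$\varepsilon$-accurate* on a class of means if, for every $\mu$ in the class,
$$\Pr\big[\|\hat\mu-\mu\|>\varepsilon\big]\le 1/10 .$$

A protocol has *capacity at most $\kappa$* if each of its channels satisfies $I(X;Y)\le\kappa$ for every law of the input $X$. This covers both constraints of interest.

- **Messages of $\ell$ bits.** We can take $\kappa=\ell$, since $I(X;Y)\le H(Y)\le \ell$.
- **$\rho$-local differential privacy, $\rho\le1$.** Here the output laws satisfy $W_x(y)\le e^\rho W_{x'}(y)$ for all $x,x',y$. We can take $\kappa=3\rho^2$, by a standard calculation (cf. [DJW13]). Convexity and nonnegativity of relative entropy give
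$$I(X;Y)\le\max_{x,x'}\sum_y\big(W_x(y)-W_{x'}(y)\big)\log\frac{W_x(y)}{W_{x'}(y)}\le(e^\rho-1)\,\rho\log e\le3\rho^2 .$$

### The main theorem

**Theorem 1.** *Let $1\le s\le d$ and $0<\varepsilon\le\sqrt s/6$. Consider a noninteractive protocol with $n$ users and capacity at most $\kappa$.*

*(a) If it is $\varepsilon$-accurate on $s$-sparse means, then*
$$n\ \ge\ \frac{sd\,\log(2d/s)}{864\,\varepsilon^2\kappa}.$$

*(b) If it is $\varepsilon$-accurate on $s$-block-sparse means, then*
$$n\ \ge\ \frac{sd+d\log d}{1296\,\varepsilon^2\kappa}.$$

### Previous results

Part (a), for $s\ge4\log d$ and small $\varepsilon$, is the main theorem of Acharya, Canonne, Sun and Tyagi [ACST22]. They also prove part (b) for small $\varepsilon$, and they state both bounds under local privacy. As they explain, an earlier bound of Han, Özgür and Weissman [HÖW18] required $\varepsilon\ll\sqrt{\ell/d}$. Interactive protocols avoid the logarithm multiplying $sd$ in (a) [ACST23], so the theorem shows that interaction helps.

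I know of no later simplification of the proof in [ACST22]. That proof has the following steps.

1. Bound mutual information by a $\chi^2$ divergence, and expand this over all monomials in the sample.
2. Bound the degree-one terms by a subgaussian change-of-measure lemma.
3. Reduce each higher degree to that lemma. For (a) this is done by conditioning. For (b) it uses Baranyai's theorem on factorizations of hypergraphs.
4. Sum the resulting geometric series in $\varepsilon^2$, and compare with a Fano-type bound.

Their prior for (a) is sparse only with high probability, which leads to the assumption $s\ge4\log d$. The case $s=1$, which supplies the term $d\log d$ in (b), has a separate proof.

### What is new

We replace the $\chi^2$ expansion, the change-of-measure lemma and all the higher-degree analysis by one chain-rule computation, Lemma 2. The observation is that only the *signs* of the random mean need to be independent. Its support may have any distribution.

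We can therefore use priors that are exactly sparse, and prove (a) and (b) together. The proof also covers two ranges that [ACST22] does not: $1<s<4\log d$ in (a), and $\varepsilon$ as large as $\sqrt s/6$. The range of $\varepsilon$ is optimal up to the constant, since the estimate $\hat\mu=0$ has error at most $\sqrt s$.

Lemma 2 is a strong data processing inequality, and its ingredients are known. The one-bit inequality goes back to Ahlswede and Gács [AG76]. The chain-rule step is the one in Wyner and Ziv's "Mrs. Gerber's lemma" [WZ73]. The case of equal, deterministic magnitudes was used for dense mean estimation by Xu and Raginsky [XR15], sharpening [DJWZ14]. Rahmani, Yassaee and Aref [RYA25], in work on covariance estimation, prove a general tensorization theorem for channels with a shared random state, from which the lemma can also be deduced. The contribution here is the resulting proof of Theorem 1. It assumes none of these results, only textbook facts about entropy [CT06].

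## 2. Proof of Theorem 1

**Lemma 2.** *Let $A\in[0,1]^d$ be a random vector taking finitely many values. Let $Z$ be uniform on $\{\pm1\}^d$ and independent of $A$, and put $\theta_i=A_iZ_i$. Draw $X\sim P_\theta$, and let $Y$ be the output of any channel applied to $X$. Then*
$$I(\theta;Y)\ \le\ \max_i\mathbb E[A_i^2]\cdot I(X;Y).$$

*Proof.* A random sign with mean $u$ has entropy $1-\varphi(u)$, where
$$\varphi(u)=\frac1{\ln2}\sum_{r\ge1}\frac{u^{2r}}{2r(2r-1)} .$$
Comparing term by term gives $\varphi(au)\le a^2\varphi(u)$ for $a\in[0,1]$.

Given $A$, the pairs $(Z_i,X_i)$ are independent, with probabilities $(1+A_izx)/4$. This expression is symmetric in $z$ and $x$, so we can generate the variables in the opposite order. Draw $X$ uniformly, and draw $Y$ from $X$. Draw $A$ independently of $(X,Y)$. Finally, draw the $Z_i$ independently with means $A_iX_i$.

Put $M_i=\mathbb E[X_i\mid Y,X_{<i}]$, which is independent of $A$. The pair $(A,Z_{<i})$ is generated from $X_{<i}$ and fresh randomness, so
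$$\mathbb E[Z_i\mid A,Y,Z_{<i},X_{<i}]=A_iM_i .$$
Now use $I(A;Y)=0$, the chain rule, and the fact that conditioning reduces entropy:
$$
\begin{aligned}
I(\theta;Y)\le I(A,Z;Y)=I(Z;Y\mid A)
&=\sum_i\big(1-H(Z_i\mid A,Y,Z_{<i})\big)\\
&\le\sum_i\big(1-H(Z_i\mid A,Y,Z_{<i},X_{<i})\big)\\
&=\sum_i\mathbb E\,\varphi(A_iM_i)\ \le\ \sum_i\mathbb E[A_i^2]\;\mathbb E\,\varphi(M_i).
\end{aligned}
$$
Finally, $\sum_i\mathbb E\,\varphi(M_i)=\sum_i\big(1-H(X_i\mid Y,X_{<i})\big)=I(X;Y)$. ∎

**The priors.** Let $k=\lfloor d/s\rfloor\ge d/(2s)$ and $\gamma=6\varepsilon/\sqrt s\le1$. Write the first $ks$ coordinates, row by row, in an array with $k$ rows and $s$ columns. Mark one cell in each column:

- for (a), choose the $s$ cells independently and uniformly;
- for (b), mark all the cells of one uniformly random row.

Let the mean $\theta$ equal $\pm\gamma$ on the marked cells, with independent uniform signs, and $0$ elsewhere. Then $\theta$ always lies in the required class. It has the form in Lemma 2, with $\mathbb E[A_i^2]\le\gamma^2/k\le72\varepsilon^2/d$.

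**The transcript carries little information.** The seed is independent of $\theta$. Since the protocol is noninteractive, the messages are independent given $(\theta,U)$. Applying Lemma 2 for each user and each value of $U$ gives
$$I(\theta;T)\ \le\ \sum_{t=1}^nI(\theta;Y_t\mid U)\ \le\ \frac{72\,n\varepsilon^2\kappa}{d}.\tag{1}$$

**Accuracy requires much information.** Each column of $\theta$ is one of $2k$ vectors at mutual distance at least $\sqrt2\,\gamma$. Round each column of $\hat\mu$ to the nearest of these. A wrongly rounded column contributes at least $\gamma^2/2=18\varepsilon^2/s$ to $\|\hat\mu-\theta\|^2$. So with probability at least $9/10$, at most $s/18$ columns are wrong. The expected fraction of wrong columns is therefore at most $\frac1{10}+\frac1{18}<\frac16$.

We use Fano's inequality in the following form. Suppose that $V_1,\dots,V_r$ are independent functions of $\theta$, each uniform on $q$ values, and that they can be guessed from $T$ with average error probability at most $1/6$. For $q\ge2$, Fano's inequality and concavity of the binary entropy $h$ give
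$$I(\theta;T)\ \ge\ r\log q-\sum_jH(V_j\mid T)\ \ge\ r\Big(\tfrac56\log q-h(\tfrac16)\Big)\ \ge\ \frac r6\log q,\tag{2}$$
because $h(1/6)<2/3$. The final bound is trivial for $q=1$.

For (a), apply (2) to the $s$ columns, with $q=2k$. Since $(2k)^2\ge4k\ge2d/s$,
$$I(\theta;T)\ge\frac s6\log(2k)\ge\frac s{12}\log\frac{2d}s .$$

For (b), apply (2) once to the $s$ signs, and once to the marked row, which we guess by a plurality vote of the rounded columns. Since $\log d\le\log(2sk)\le s+\log k$,
$$I(\theta;T)\ge\frac16\max\{s,\log k\}\ge\frac{s+\log d}{18}.$$

Comparing these two bounds with (1) proves Theorem 1. ∎

## Appendix. The companion bounds

The proof of Theorem 1 does not use this appendix. We include it so that the separations of [ACST22] are self-contained as well.

**Theorem 3.** *Let $1\le s,\ell\le d$ and $0<\varepsilon\le1/12$. The number of users needed for $\varepsilon$-accurate estimation with $\ell$-bit messages is as follows.*

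| | Noninteractive | Interactive |
|---|---|---|
| Sparse | $\Theta\Big(\frac{sd\log(2d/s)}{\varepsilon^2\ell}\Big)$ | $\Theta\Big(\frac{sd}{\varepsilon^2\ell}+\frac{s\log(2d/s)}{\varepsilon^2}\Big)$ |
| Block-sparse | $\Theta\Big(\frac{sd+d\log d}{\varepsilon^2\ell}\Big)$ | $\Omega\Big(\frac{s^2+d}{\varepsilon^2\ell}+\frac{s+\log d}{\varepsilon^2}\Big)$ and $O\Big(\frac{s^2+d}{\varepsilon^2\ell}+\frac{s\log(2d/s)}{\varepsilon^2}\Big)$ |

*The same bounds hold under $\rho$-local privacy, $0<\rho\le1$, with $\rho^2$ in place of $\ell$.*

The interactive block-sparse upper bound in [ACST22] is
$$O\Big(\frac{s^2}{\varepsilon^2\ell}+\Big(\frac d\ell+s\Big)\frac{\log(d/s)\log(s/\varepsilon)}{\varepsilon^2}\Big).$$
Ours removes both logarithms from the $d/\ell$ term and one from the last term. It is tight for $\ell=1$ and under local privacy. A logarithmic gap can remain for large $\ell$.

All our protocols *read* coordinates, as in the simulation method of [ACT20]: a fresh user sends up to $\ell$ specified entries of her vector. Reading each coordinate of a set $S$ a total of $m$ times costs $m\lceil|S|/\ell\rceil$ users. We use Hoeffding's inequality: an average of $N$ independent signs exceeds its mean by $u$ or more with probability at most $e^{-Nu^2/2}$.

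### A.1 Both upper bounds for sparse means

We use successive elimination, as does [ACST23]. Put $m=\lceil3600s/\varepsilon^2\rceil$, $\tau=2/\sqrt m$ and $L=\lceil\log(2d/s)\rceil$.

In round $r=1,\dots,L$, read every surviving coordinate $m$ times. Discard it if the average of its $rm$ readings has absolute value at most $\tau$. At the end, estimate each survivor by the average of $m$ fresh readings, and every other coordinate by $0$.

A coordinate with mean zero survives round $r$ with probability at most $2e^{-2r}\le2^{-r}$. So the expected number of survivors after $r$ rounds is at most $s+d2^{-r}$. A coordinate with $|\mu_i|\ge2\tau$ is discarded with probability at most
$$\sum_{r\ge1}e^{-rm\mu_i^2/8}\le\frac8{m\mu_i^2}.$$
Any other coordinate has $\mu_i^2\le16/m$. Hence discarding costs at most $16s/m$ in expected squared error. The final survivors, at most $2s$ in expectation, cost at most $1/m$ each. Thus
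$$\mathbb E\|\hat\mu-\mu\|^2\le18s/m\le\varepsilon^2/200 .$$

Since $sL=O(d)$, the expected number of users is at most
$$m\sum_{r=0}^L\Big(1+\frac{s+d2^{-r}}\ell\Big)=O\big(m(L+d/\ell)\big).$$
Abort if the number of users would exceed 200 times this bound. By Markov's inequality, the total failure probability is at most $1/100$. This analysis holds for every $\ell\ge1$ and does not use independence between coordinates.

To remove the interaction, read all coordinates in every round and let the referee do the discarding. This costs $m(L+1)\lceil d/\ell\rceil$ users.

The analysis applies unchanged to readings distributed as $N(\mu_i,1)$. It therefore also proves the adaptive compressive sensing upper bound of [ACST22], with $\ell$ the dimension of each measurement.

### A.2 The noninteractive upper bound for block-sparse means

Read every coordinate $m$ times, and write the vector of averages as $\mu+w$. Output a nearest $s$-block-sparse vector $\hat\mu$.

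Both $\mu$ and $\hat\mu$ vanish outside a union $S$ of two intervals of length $s$. The choice of $\hat\mu$ gives $\|(\mu+w-\hat\mu)_S\|\le\|w_S\|$. Hence
$$\|\hat\mu-\mu\|^2\le4\|w_S\|^2\le8\max_J\|w_J\|^2,$$
where $J$ ranges over intervals of length $s$.

The $w_i$ are independent, and integrating Hoeffding's bound gives $\mathbb E\,e^{mw_i^2/4}\le3$. By Markov's inequality and a union bound, the failure probability is at most $d\,3^se^{-m\varepsilon^2/32}$. So $m=O((s+\log d)/\varepsilon^2)$ suffices, at a cost of $m\lceil d/\ell\rceil$ users.

### A.3 The interactive upper bound for block-sparse means

As in [ACST22], we first locate the support using public random signs and then estimate on it. We replace their clipped sum by a bounded multilinear function, so there is no clipping error to control.

Split the coordinates into $b=\lceil d/s\rceil$ consecutive blocks of length $s$, the last possibly shorter. At most two blocks meet the support. For a block $B$ and public uniform signs $\xi_j$, define
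$$f(x)=\frac12\operatorname{Im}\prod_{j\in B}\Big(1+\frac{\mathrm i\,\xi_jx_j}{\sqrt s}\Big).$$
On $[-1,1]^d$ the product has modulus at most $(1+1/s)^{s/2}<2$. So a user can generate a sign with conditional mean $f(X)$. By multilinearity, its mean given $\xi$ is $\nu=f(\mu)$. In particular, $\nu=0$ if $\mu_B=0$.

As a multilinear polynomial in $\xi$, $\nu$ has linear part $\sum_j\xi_j\mu_j/(2\sqrt s)$. Also, the polar form of the product gives $|\nu|\le\big|\sum_j\xi_j\arctan(\mu_j/\sqrt s)\big|$. Orthogonality of monomials and the bound $\mathbb E(\sum_j a_j\xi_j)^4\le3\|a\|^4$ now give
$$\mathbb E\,\nu^2\ge\frac{\|\mu_B\|^2}{4s},\qquad\mathbb E\,\nu^4\le\frac{3\|\mu_B\|^4}{s^2}.$$
For $\mu_B\ne0$, the Paley–Zygmund inequality yields
$$\Pr\Big[|\nu|\ge\frac{\|\mu_B\|}{4\sqrt s}\Big]\ \ge\ \frac9{16}\cdot\frac{(\mathbb E\,\nu^2)^2}{\mathbb E\,\nu^4}\ >\ \frac1{100}.$$

Use 500 independent choices of $\xi$ for each block. Given these choices, the users hold i.i.d. vectors of $500b$ signs, whose mean has at most 1000 nonzero entries. Put $\delta=\varepsilon/(16\sqrt s)$, and call $B$ *heavy* if $\|\mu_B\|>\varepsilon/2$. With probability at least $1-2e^{-5}>0.98$, every heavy block has an entry with $|\nu|>2\delta$.

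Estimate this new mean to accuracy $\delta$ by A.1, using $O\big(\delta^{-2}(b/\ell+\log(2b))\big)$ users. Select the blocks that have an estimated entry of absolute value above $\delta$, and abort if there are more than two. With probability at least $0.97$, every heavy block is selected and every selected block meets the support.

Output $0$ on the unselected blocks. On the event just described, this costs at most $2(\varepsilon/2)^2=\varepsilon^2/2$ in squared error. Read the at most $2s$ selected coordinates $\lceil400s/\varepsilon^2\rceil$ times and output their averages. By Markov's inequality, this costs at most $\varepsilon^2/2$ with probability at least $0.99$. Adding the users in the two stages gives the stated bound.

### A.4 The interactive lower bounds

We show that $s$-sparse estimation with capacity at most $\kappa$ needs $n=\Omega(sd/(\varepsilon^2\kappa))$. Bounds of this kind are due to [Sha14, BGMNW16, ACST23], and we follow the usual method of changing one coordinate.

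Replacing $s$ by $\lceil s/2\rceil$, we may assume $d-s+1\ge\max\{s,d/2\}$. Put $\gamma=6\varepsilon/\sqrt s\le1/2$, and let $Q_S$ be the law of the transcript when $\mu=\gamma\mathbf 1_S$. Choose a uniform set $S$ of size $s-1$ and a uniform $i\notin S$.

Thresholding at $\gamma/2$ an estimate with error at most $\varepsilon$ misclassifies at most $s/9$ coordinates. Given either $S$ or $S\cup\{i\}$, the index $i$ is uniform over at least $s$ coordinates. So the test "$\hat\mu_i>\gamma/2$" has average error at most $\frac1{10}+\frac19<\frac14$ under each of $Q_S$ and $Q_{S\cup\{i\}}$. Their average total variation distance is thus at least $1/2$. Pinsker's and Jensen's inequalities give
$$\mathbb E\,D(Q_S\,\|\,Q_{S\cup\{i\}})\ge1/2.\tag{3}$$

Now fix $S$, a user, the seed and the earlier messages. Let $X\sim P_{\gamma\mathbf 1_S}$, let $Y$ be the user's message, and put $R_i=\mathbb E[X_i\mid Y]$ for $i\notin S$. Adding $i$ to $S$ multiplies the law of $X$ by $1+\gamma X_i$, and hence the law of $Y$ by $1+\gamma R_i$. We have $\mathbb E R_i=0$, and $-\ln(1+u)\le-u+u^2$ for $|u|\le1/2$. So the divergence between the two laws of $Y$ is
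$$-\mathbb E\log(1+\gamma R_i)\le\frac{\gamma^2\,\mathbb E R_i^2}{\ln2}\le2\gamma^2\,\mathbb E\,\varphi(R_i)=2\gamma^2I(X_i;Y).$$
The coordinates of $X$ are independent, so $\sum_iI(X_i;Y)\le I(X;Y)\le\kappa$. The chain rule over users gives
$$\sum_{i\notin S}D(Q_S\,\|\,Q_{S\cup\{i\}})\le2n\gamma^2\kappa .$$
With (3), this yields $1/2\le4n\gamma^2\kappa/d$, as claimed.

The block-sparse class contains all 1-sparse means, which gives $\Omega(d/(\varepsilon^2\kappa))$. It also contains the unrestricted $s$-dimensional problem, since users can pad their samples with uniform signs. This gives $\Omega(s^2/(\varepsilon^2\kappa))$.

Finally, a referee who receives the full samples can simulate any interactive protocol. So Theorem 1 with $\kappa=d$ gives the remaining terms, $\Omega(s\log(2d/s)/\varepsilon^2)$ and $\Omega((s+\log d)/\varepsilon^2)$.

### A.5 Local privacy

The lower bounds apply with $\kappa=3\rho^2$. For the upper bounds, take $\ell=1$ and use randomized response: multiply each transmitted sign by a private independent sign with mean $\lambda=\tanh(\rho/2)$. This is $\rho$-private, because $(1+\lambda)/(1-\lambda)=e^\rho$.

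Each mean vector being estimated is multiplied by $\lambda$ and keeps its support. Estimate the scaled vector to $\lambda$ times the required accuracy, and divide by $\lambda$. This multiplies the number of users by $O(\rho^{-2})$, and completes the proof of Theorem 3. ∎

## References

- **[ACST22]** J. Acharya, C. L. Canonne, Z. Sun, H. Tyagi. The role of interactivity in structured estimation. COLT 2022, PMLR 178:1328–1355. arXiv:2203.06870.
- **[ACST23]** J. Acharya, C. L. Canonne, Z. Sun, H. Tyagi. Unified lower bounds for interactive high-dimensional estimation under information constraints. NeurIPS 2023. arXiv:2010.06562.
- **[ACT20]** J. Acharya, C. L. Canonne, H. Tyagi. Inference under information constraints II: Communication constraints and shared randomness. IEEE Trans. Inform. Theory 66, 2020.
- **[AG76]** R. Ahlswede, P. Gács. Spreading of sets in product spaces and hypercontraction of the Markov operator. Ann. Probab. 4, 1976.
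- **[BGMNW16]** M. Braverman, A. Garg, T. Ma, H. L. Nguyen, D. P. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. STOC 2016. arXiv:1506.07216.
- **[CT06]** T. M. Cover, J. A. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.
- **[DJW13]** J. C. Duchi, M. I. Jordan, M. J. Wainwright. Local privacy and statistical minimax rates. FOCS 2013.
- **[DJWZ14]** J. C. Duchi, M. I. Jordan, M. J. Wainwright, Y. Zhang. Optimality guarantees for distributed statistical estimation. arXiv:1405.0782.
- **[HÖW18]** Y. Han, A. Özgür, T. Weissman. Geometric lower bounds for distributed parameter estimation under communication constraints. COLT 2018. arXiv:1802.08417.
- **[RYA25]** M. R. Rahmani, M. H. Yassaee, M. R. Aref. Fundamental limits of distributed covariance matrix estimation via a conditional strong data processing inequality. arXiv:2507.16953.
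- **[Sha14]** O. Shamir. Fundamental limits of online and distributed algorithms for statistical learning and estimation. NIPS 2014.
- **[WZ73]** A. D. Wyner, J. Ziv. A theorem on the entropy of certain binary sequences and applications: Part I. IEEE Trans. Inform. Theory 19, 1973.
- **[XR15]** A. Xu, M. Raginsky. Converses for distributed estimation via strong data processing inequalities. ISIT 2015. arXiv:1504.06028.
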